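# Exact Training Gradients for Neuroevolution Potentials at Polylogarithmic Cost per Neighbor

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Neuroevolution potentials (NEP) are now trained with analytical gradients. The published schemes combine each of the $M$ neighbors of an atom with each of $n$ radial channels and $O(L^2)$ spherical harmonics, so a gradient costs at least of order $nML^2$ operations per atom. We show that the neighbor count and the descriptor size need only be added, up to logarithms. After preprocessing the training geometries once, the exact gradient of the energy, force and virial loss takes $O(\log^2(2KL))$ operations per neighbor, where $K$ is the size of the radial basis, plus work that does not depend on $M$. All network weights and descriptor coefficients are differentiated. When the model grows in step with the neighborhood, the cost per atom falls from $M^2$ to $M^{4/3}$, and to almost linear in $M$ for large batches. The main tool is an algorithm that evaluates a multivariate polynomial with $O(s)$ coefficients at $s$ arbitrary fixed points in $O(s\log^2 s)$ operations. These results are operation counts in exact arithmetic. The constants are large, and no wall-clock gain is claimed for today's model sizes.

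## I. INTRODUCTION

Machine-learning interatomic potentials replace an electronic-structure calculation by a fitted function of local atomic environments. In the neuroevolution potential (NEP), this function is a small neural network whose inputs are built from Chebyshev polynomials and spherical harmonics [1,2]. NEP was first trained by a derivative-free evolution strategy. Huang et al. derived analytical gradients of its loss and showed that training with Adam, which they call GNEP, needs far fewer epochs at comparable accuracy [3]. TorchNEP [4] and the Wisevolve Potential Trainer (WPT) [5] have since made gradient training faster. WPT merges the force and virial terms into one directional derivative, a device described earlier for force training by Smith et al. [6]. A gradient then costs a constant multiple of an energy evaluation.

The remaining cost is that of the energy evaluation itself. Expanding the neighbor density in harmonics removes the loop over pairs of neighbors [7,8], but every neighbor still contributes separately to every expansion coefficient. The work per atom is therefore the number of neighbors times the number of coefficients. Better optimizers [9] reduce the number of gradient evaluations and leave this product unchanged.

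Training differs from molecular dynamics in one useful way: the atoms do not move. The same neighbor positions are visited in every epoch, and TorchNEP already caches the basis functions at those positions [4]. We use the fixed geometry to precompute a fast transform for each atom. This is possible because the derivative of a site energy with respect to its neighbors amounts to evaluating a few polynomials at the neighbor positions.

The transform must be exact, and it must work for crystals, whose neighbors lie on common spheres, planes and lines. Nonuniform Fourier methods on the sphere and in space [10,11] accept any points but return approximations. Exact evaluation with precomputation is classical in one variable, at cost $O(s\log^2s)$ for $s$ points [12]. In several variables, nearly linear cost was first obtained for sufficiently generic points [13,14]. Van der Hoeven and Lecerf then reached a bound that is linear up to logarithmic factors for arbitrary points, by reducing with respect to several monomial orders at once [15].

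In this work, we give a short algorithm that attains $O(s\log^2s)$ for arbitrary points in any fixed number of variables. We use it to compute the GNEP gradient exactly, with asymptotically fewer operations than the schemes of Refs. [3–6]. To our knowledge, both the gradient bound and the $\log^2$ bound for arbitrary multivariate points are new. No code was run, and we report no timings.

## II. THEORY

### A. Energy, Forces and Virial Stress

The energy of a structure is $E=\sum_iE_i$. The site energy $E_i$ depends on the nonzero vectors $\mathbf r_{ij}=\mathbf r_j-\mathbf r_i$ of length $r_{ij}<r_c$. Periodic images count as separate neighbors. Write $\mathbf u_{ij}=\mathbf r_{ij}/r_{ij}$ and $\mathbf t_{ij}=\partial E_i/\partial\mathbf r_{ij}$. The forces and the virial are

$$\mathbf F_i=\sum_j(\mathbf t_{ij}-\mathbf t_{ji}),\qquad \mathbf W=-\sum_{i,j}\mathbf r_{ij}\otimes\mathbf t_{ij}.\tag{1}$$

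Each atom has at most $M$ neighbors, belonging to at most $Z\le M$ elements. The elements of atoms $i$ and $j$ are denoted by $I$ and $J$.

### B. Descriptor Construction

For channels $p=1,\dots,n$, the radial functions are

$$g_p^{IJ}(r)=\sum_{k=0}^{K-1}c_{pk}^{IJ}f_k(r),\qquad f_k(r)=\frac{T_k(\xi)+1}{2}f_c(r).\tag{2}$$

Here $T_k$ is a Chebyshev polynomial, $\xi=2(r/r_c-1)^2-1$, and $f_c(r)=\frac12[1+\cos(\pi r/r_c)]$. The coefficients $c_{pk}^{IJ}$ are trainable. The moments of atom $i$ are

$$S^i_{plm}=\sum_jg_p^{IJ}(r_{ij})B_{lm}(\mathbf u_{ij}),\qquad 0\le l\le L,\quad 0\le m\le2l,\tag{3}$$

where $B_{lm}$ are the real spherical harmonics of Ref. [3] and $B_{00}=1$.

The radial descriptors are $S_{p00}$, and the three-body descriptors are $\sum_mC_{lm}S_{plm}^2$ with fixed constants $C_{lm}$. The four- and five-body descriptors are fixed polynomials in the low-degree moments of one channel. NEP uses separate cutoffs and coefficients for $l=0$ and $l\ge1$. We apply every step to both blocks and let $M,n,K\ge1$ bound the sizes of both, with $L\ge1$.

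A network with $H$ hidden tanh neurons maps the $D$ descriptors to $E_i=\mathcal E_I(S^i)$. Evaluating $\mathcal E_I$ from the moments takes $O(HD+nL^2)$ operations.

### C. Loss Function and Gradients

For a batch of structures with $N$ atoms in total, the loss is

$$\mathcal L=\lambda_e\mathcal L_e+\lambda_f\mathcal L_f+\lambda_v\mathcal L_v,\tag{4}$$

a weighted sum of the mean squared errors of energies, forces and virials [3]. Given the predictions, it takes $O(N)$ operations.

Put $y^i_{plm}=\partial\mathcal E_I/\partial S^i_{plm}$. By the chain rule,

$$\mathbf t_{ij}=\nabla\phi_{iJ}(\mathbf r_{ij}),\qquad \phi_{iJ}(\mathbf r)=\sum_{p,l,m}y^i_{plm}\,g_p^{IJ}(r)B_{lm}(\mathbf r/r),\tag{5}$$

where $y^i$ is held fixed in the gradient. Evaluating Eqs. (2), (3) and (5) term by term and differentiating in reverse gives $\nabla\mathcal L$ at a cost per atom of order

$$nM(L^2+K)+HD.\tag{6}$$

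This is our count for the directional-derivative scheme [5,6], and it is the baseline below.

### D. Cost Model

We count exact arithmetic operations and evaluations of tanh. A complex operation is a constant number of real ones. Preprocessing may also test for zero and evaluate square roots and trigonometric functions at unit cost. It depends only on the geometries, the cutoffs, $K$ and $L$.

Two standard facts are used.

**(F1) Reverse differentiation** [16,17]. If a straight-line program computes a scalar with $T$ additions, subtractions, multiplications and tanh evaluations, then a program with $O(T)$ such operations computes all its partial derivatives.

**(F2) Polynomial arithmetic** [18]. Complex univariate polynomials of degree below $V$ can be multiplied in $O(V\log2V)$ operations. The remainder modulo a fixed monic polynomial has the same cost, as does precomputing the reciprocal series that the division uses.

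## III. RESULTS

### A. Cost of the Gradient

Let $\Lambda=\log_2(2KL)$.

**Theorem 1.** *For any training geometries, the following holds after preprocessing. For every batch and every parameter vector, the loss (4) and its gradient with respect to all parameters entering it can be computed exactly, at either of two costs per atom:*

$$\text{moment form:}\qquad O\big(M\Lambda^2+ZKL^2(n+\Lambda^2)+HD\big),\tag{7}$$

$$\text{channel form:}\qquad O\big(n(M+L^2+ZK)\Lambda^2+HD\big).\tag{8}$$

*Apart from tables shared by all atoms, preprocessing takes $O(M(M^2+KL^2)\Lambda)$ operations per atom for the moment form and $O(M(L^4+K^2)\Lambda)$ for the channel form.*

The proof is in **Appendix C**. In Eq. (7), an additional neighbor costs $O(\Lambda^2)$ operations, compared with $n(L^2+K)$ in Eq. (6). The channel form is preferable when there are few neighbors per element. If $ZK=O(M+L^2)$, it reduces the descriptor term of Eq. (6) by a factor of order at least $\min(M,L^2)/\Lambda^2$.

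The model and loss are unchanged. Any optimizer driven by batch losses and gradients therefore produces the same iterates as before in exact arithmetic, given the same initialization and batches. One preprocessing pass serves all epochs, all restarts and all choices of $n$ and $H$.

### B. Evaluation at Fixed Points

Theorem 1 rests on the following result, proved in **Appendix B**.

**Theorem 2.** *Fix $d\ge1$. Let $a_1,\dots,a_d$ be powers of two and $V=a_1\cdots a_d$. Let $s\ge1$ points of $\mathbb C^d$ be given, with repetitions allowed, and put $s_0=\min(s,V)$. After $O((V+ss_0^2)\log2V)$ operations of preprocessing, any polynomial of degree below $a_h$ in each variable $x_h$ can be evaluated at all the points in*

$$O\big(V\log2V+s\log^22s_0\big)\tag{9}$$

*operations. The evaluation uses only additions and multiplications by precomputed constants.*

The algorithm is a remainder tree [12] that divides by precomputed polynomials vanishing on the points, as in Refs. [13–15]. The difficulty in several variables is that division lowers the degree in one variable and can raise the others without control.

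We weight the variables according to the current degree bounds, and apply a nonlinear change of coordinates that makes the divisor monic without raising any weighted degree. One division then halves the number of coefficients. The points are carried into the new coordinates during preprocessing, so the change never has to be undone.

The substitution is a weighted version of the one in Nagata's proof of Noether normalization [19]. Linear shears were used for evaluation in Refs. [13,20], and Ref. [13] computes them by Taylor shifts of homogeneous components. The new step is to choose fresh weights and a fresh nonlinear shear at every division. Substituting the algorithm of Ref. [15] for Theorem 2 would give the channel form up to logarithmic factors.

### C. Comparison with Earlier Methods

For a one-parameter comparison, fix the set of elements and let

$$n,K,L=\Theta(t),\qquad M=\Theta(t^3),\qquad H,D=\Theta(t^2).\tag{10}$$

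The number of moments is then proportional to the number of neighbor coordinates, and the network width is proportional to its input size. The model has $\Theta(M^{4/3})$ parameters.

**Corollary.** *In regime (10), the exact gradient costs $O(M^{4/3})$ operations per atom for every batch size. For every $\eta>0$ there is a $\kappa$ such that it costs $O(M^{1+\eta})$ operations per atom for batches of at least $M^\kappa$ atoms.*

**Table 1.** Order of the operation count per atom. The first two rows count the published formulas as written, rather than any particular code.

| Method | General sizes | Regime (10) |
|---|---|---|
| GNEP, Algorithm 1 and Appendix D of Ref. [3] | at least $M^2nKL+HD^2$ | at least $M^3$ |
| Directional derivative [5,6] | Eq. (6) | $M^2$ |
| Channel form | Eq. (8) | $M^{4/3}\log^2M$ |
| Moment form | Eq. (7) | $M^{4/3}$ |
| Moment form, large batches | Appendix C.4 | $M^{1+\eta}$ |

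Caching and fast matrix multiplication cannot close this gap. Any scheme that reads or computes every harmonic at every neighbor in each step needs $\Omega(ML^2)$ operations per atom, which is $\Omega(M^{5/3})$ in regime (10).

In the same regime, preprocessing costs as much as $O(M^{1/3}\log M)$ baseline epochs for the channel form, and $O(M\log M)$ for the moment form. The total cost improves for runs longer than this.

## IV. CONCLUSION

For a fixed training set, the exact NEP gradient can be computed with polylogarithmic work per neighbor. Up to logarithms, the only terms that still exceed the number of neighbors plus the number of moments and hidden neurons are dense products with the trainable coefficients and weights. The result holds for arbitrary geometries and leaves the trained potential unchanged.

The improvement is asymptotic. With our unoptimized constants, a division step applies only when $V>64s$ in two variables, and when $V>2^{21}s$ in three. At the degrees $L\le8$ covered by Ref. [3], direct loops should be cheaper, so this work does not improve the measured training times of Refs. [3–5]. The coordinate changes can also produce very large numbers, and we prove no bound on rounding errors. A floating-point implementation could insert approximate transforms [10,11] into the same two forms, but that would need its own error analysis.

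## APPENDIX A: Polynomial Form of the Descriptors

### 1. Spherical Harmonics

For a unit vector $\mathbf u$, put $z=u_z$ and $\zeta=u_x+\mathrm iu_y$. Let $P_l^{(\mu)}$ be the $\mu$-th derivative of the Legendre polynomial $P_l$. There are real normalization constants $\alpha_{l\mu}$ such that

$$B_{l0}=\alpha_{l0}P_l(z),\qquad B_{l,2\mu-1}+\mathrm iB_{l,2\mu}=\alpha_{l\mu}P_l^{(\mu)}(z)\zeta^\mu\quad(1\le\mu\le l).\tag{A1}$$

For a real array $y_{lm}$, set $\gamma_{l0}=\alpha_{l0}y_{l0}$ and $\gamma_{l\mu}=\alpha_{l\mu}(y_{l,2\mu-1}-\mathrm iy_{l,2\mu})$. Then

$$\sum_{l,m}y_{lm}B_{lm}(\mathbf u)=\operatorname{Re}\Psi[y](z,\zeta),\qquad \Psi[y]=\sum_{\mu=0}^L\zeta^\mu\frac{d^\mu}{dz^\mu}\sum_{l=\mu}^L\gamma_{l\mu}P_l(z).\tag{A2}$$

The polynomial $\Psi[y]$ has degree at most $L$ in each variable.

The Jacobian of $\mathbf r\mapsto\mathbf u$ is $(\mathbf 1-\mathbf u\mathbf u^{\mathsf T})/r$. Hence, for any polynomial $\Psi$,

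$$\nabla\operatorname{Re}\Psi(z,\zeta)=\mathcal D\Psi:=\frac{\mathbf 1-\mathbf u\mathbf u^{\mathsf T}}{r}\big(\operatorname{Re}\partial_\zeta\Psi,\ -\operatorname{Im}\partial_\zeta\Psi,\ \operatorname{Re}\partial_z\Psi\big)^{\mathsf T}.\tag{A3}$$

This expression has no singularity at the poles.

### 2. Conversion to Monomials

The next lemma is the standard divide-and-conquer use of a three-term recurrence; compare Ref. [21].

**Lemma A.** *A linear combination of the first $q$ Chebyshev or Legendre polynomials can be converted to monomial form in $O(q\log^22q)$ operations.*

*Proof.* Call the polynomials $p_h$ and put $\mathbf v_h=(p_h,p_{h+1})^{\mathsf T}$. The recurrence gives $\mathbf v_{h+1}=R_h\mathbf v_h$, where $R_h$ is a $2\times2$ matrix with entries of degree at most one.

For an index interval $[a,b)$, we construct a polynomial row vector $\mathbf w_{a,b}$ of degree below $b-a$ such that $\sum_{h=a}^{b-1}\gamma_hp_h=\mathbf w_{a,b}\mathbf v_a$. Take

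$$\mathbf w_{a,a+1}=(\gamma_a,0),\qquad \mathbf w_{a,b}=\mathbf w_{a,c}+\mathbf w_{c,b}R_{c-1}\cdots R_a,$$

where $c=\lfloor(a+b)/2\rfloor$. The matrix products are precomputed. By (F2), each of the $O(\log2q)$ levels costs $O(q\log2q)$. The result is $\mathbf w_{0,q}\mathbf v_0$. ∎

Differentiating $\mu$ times only shifts and rescales monomial coefficients. Thus $\Psi[y]$ and its first derivatives can be formed from $y$ in $O(L^2\Lambda^2)$ operations.

## APPENDIX B: Proof of Theorem 2

A *box* is a tuple $\mathbf a=(a_1,\dots,a_d)$ of powers of two, and its *volume* is $V=\prod_ha_h$. Let $\Pi(\mathbf a)$ be the space of polynomials of degree below $a_h$ in each $x_h$. Let $\rho$ be the least power of two with $\rho\ge d$, and set

$$b=2\rho^d,\qquad C=b^d.$$

These constants depend only on $d$.

### 1. Halving the Volume

**Lemma B.** *Let $x^{(1)},\dots,x^{(s)}\in\mathbb C^d$ with $s\ge1$, and suppose $V>Cs$. There are a box $\tilde{\mathbf a}$ of volume $V/2$, points $\tilde x^{(j)}$, and a linear map $\Phi\mapsto\tilde\Phi$ from $\Pi(\mathbf a)$ to $\Pi(\tilde{\mathbf a})$ such that*

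$$\tilde\Phi(\tilde x^{(j)})=\Phi(x^{(j)})\quad\text{for all }j.\tag{B1}$$

*The map can be applied in $O(V\log V)$ operations and constructed in $O(s^3+V\log V)$.*

*Proof.* **(a) Weights.** Relabel the variables so that $a_1$ is the largest side. Then $a_1^d\ge V>b^d$, so $a_1>b$.

Give $x_h$ the positive integer weight $w_h=a_1/a_h$, so that $w_1=1$. The weight of a monomial with exponents $e_h$ is $\sum_hw_he_h$. The weight of a polynomial is the largest weight of its monomials. Every $\Phi\in\Pi(\mathbf a)$ has weight below $da_1\le\rho a_1$. Conversely,

$$\text{weight}<\rho a_1\quad\Longrightarrow\quad\text{degree in }x_h<\rho a_h\ \text{ for every }h.\tag{B2}$$

**(b) A vanishing polynomial.** The monomials with $e_h<a_h/b$ for all $h$ number $\prod_h\lceil a_h/b\rceil\ge V/b^d>s$. Take the first $s+1$ of them in lexicographic order. Some nonzero linear combination $\Gamma$ of these vanishes at all $s$ points. It is not constant, so its weight $\delta$ satisfies

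$$1\le\delta<\rho a_1/b.\tag{B3}$$

**(c) A shear that makes it monic.** Let $\Gamma_\delta$ be the part of $\Gamma$ of weight exactly $\delta$. In each of its monomials, $e_1$ is determined by $e_2,\dots,e_d$. Setting $x_1=1$ therefore causes no cancellation, and we can choose $\tau_2,\dots,\tau_d$ with

$$\gamma:=\Gamma_\delta(1,\tau_2,\dots,\tau_d)\ne0.$$

Define

$$\sigma(x)=\big(x_1,\ x_2+\tau_2x_1^{w_2},\ \dots,\ x_d+\tau_dx_1^{w_d}\big).\tag{B4}$$

This map is invertible, and composition with it does not increase weight.

The coefficient of $x_1^\delta$ in $\Gamma\circ\sigma$ is $\gamma$, as setting $x_2=\dots=x_d=0$ shows. Every other monomial of weight at most $\delta$ has $e_1<\delta$. Hence $G=\gamma^{-1}\,\Gamma\circ\sigma$ has weight $\delta$ and is monic of degree $\delta$ in $x_1$. It vanishes at the points $\tilde x^{(j)}=\sigma^{-1}(x^{(j)})$.

**(d) Division.** Divide with respect to $x_1$:

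$$\Phi\circ\sigma=QG+\tilde\Phi,\qquad\deg_{x_1}\tilde\Phi<\delta.\tag{B5}$$

Evaluating at $\tilde x^{(j)}$ gives Eq. (B1).

Each step of long division replaces a factor $x_1^\delta$ by $x_1^\delta-G$, which does not increase weight. So $\tilde\Phi$ has weight below $\rho a_1$. By Eqs. (B2) and (B3), it lies in $\Pi(\tilde{\mathbf a})$ for

$$\tilde{\mathbf a}=(\rho a_1/b,\ \rho a_2,\ \dots,\ \rho a_d).$$

These sides are powers of two, and their product is $\rho^dV/b=V/2$.

**(e) Cost of the shear.** Substitute for one variable $x_h$, $h\ge2$, at a time. Equation (B2) applies throughout. Group the terms by $e=e_1+w_he_h<\rho a_1$ and by the exponents of the variables other than $x_1$ and $x_h$. There are $O(V/a_h)$ groups.

Apart from a fixed monomial in the other variables, each group has the form $x_1^e\,p(x_h/x_1^{w_h})$ with $\deg p<\rho a_h$. The substitution replaces $p(X)=\sum_qp_qX^q$ by $p(X+\tau_h)=\sum_q\tilde p_qX^q$, where

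$$q!\,\tilde p_q=\sum_{q'\ge q}q'!\,p_{q'}\frac{\tau_h^{\,q'-q}}{(q'-q)!}.$$

After reversing the order of the coefficients, this is one polynomial product [22]. By (F2), all groups together cost $O(V\log V)$.

**(f) Cost of the division.** Apply the ring homomorphism $x_h\mapsto X^{\beta_h}$, where $\beta_d=1$ and $\beta_{h-1}=\rho a_h\beta_h$. It sends the monomials allowed by Eq. (B2) to distinct powers of degree below $\rho^dV$. Those with $e_1<\delta$ go to powers below $\delta\beta_1$.

The image of $G$ is therefore monic of degree $\delta\beta_1$, and the image of $\tilde\Phi$ has smaller degree. By Eq. (B5), the latter is the univariate remainder of the image of $\Phi\circ\sigma$ modulo the image of $G$. It costs $O(V\log V)$ by (F2), and the coefficients of $\tilde\Phi$ can be read from it.

**(g) Cost of the construction.** Gaussian elimination finds $\Gamma$ in $O(s^3)$ operations. Its monomials were chosen from a set of size $s+1$ that is closed under division, so all its exponents are at most $s$. The $\tau_h$ can thus be found one at a time in $\{0,\dots,s\}$, each keeping the remaining polynomial nonzero, in $O(s^2)$ operations.

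The new points cost $O(s\log V)$ by repeated squaring, and $s<V$. Forming $G$ and the reciprocal series costs $O(V\log V)$. ∎

### 2. The Recursion

**Algorithm 1:** Evaluate $\Phi\in\Pi(\mathbf a)$ at a list of $s$ points.

1. While $V>Cs$, replace the polynomial, box and points by those of Lemma B.
2. If $s=1$, evaluate directly.
3. Otherwise, split the list into parts of sizes $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$. Recurse on both with the same polynomial.

All boxes, points, shears and divisors are independent of $\Phi$ and are computed in advance. Correctness follows from Eq. (B1).

At the root, the volumes decrease geometrically, so step 1 costs $O(V\log2V)$. Each leaf evaluates a polynomial with at most $C$ coefficients.

Consider a non-root node with $s'$ points. It has at least one third of its parent's points, so it receives a box of volume at most $3Cs'$. It performs at most two halvings, at cost $O(s'\log2s')$. It performs none unless $s'<V/C$, so every node that halves has $s'\le s_0$.

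Such nodes occupy $O(\log2s_0)$ levels of the tree, and each level contains at most $s$ points. Their total cost is $O(s\log^22s_0)$, which proves Eq. (9).

For preprocessing, the root halves at most $\log_2V$ times, and only if $s=s_0$. This costs $O((V+s_0^3)\log2V)$. Every other node that halves costs $O(s'^3)$, which gives $O(ss_0^2)$ per level. Summing over the $O(\log2s_0)$ levels proves the preprocessing bound. ∎

## APPENDIX C: Gradients

By (F1), it suffices to give a program for the loss with the stated cost. Equations (1) and (4) take $O(M)$ operations per atom once all $E_i$ and $\mathbf t_{ij}$ are known, so we only need to compute those.

All geometric factors are precomputed. Let $M_J$ be the number of neighbors of element $J$, and let sums over $J$ run over the elements present. Degree bounds are rounded up to powers of two.

### 1. Moment Form

Precompute the basis moments

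$$A^i_{Jklm}=\sum_{j\text{ of element }J}f_k(r_{ij})B_{lm}(\mathbf u_{ij})\tag{C1}$$

in $O(MKL^2)$ operations. For each $J$, preprocess the points $(\xi_{ij},z_{ij},\zeta_{ij})$ by Theorem 2, with $d=3$ and $V=\Theta(KL^2)$. The total is $O(M(M^2+KL^2)\Lambda)$.

For a given parameter vector, proceed as follows.

**(a)** Compute $S^i_{plm}=\sum_{J,k}c_{pk}^{IJ}A^i_{Jklm}$ in $O(ZnKL^2)$ operations.

**(b)** Compute $E_i$ and, by (F1), $y^i$ in $O(HD+nL^2)$ operations.

**(c)** Compute $Y_{Jklm}=\sum_pc_{pk}^{IJ}y^i_{plm}$ in $O(ZnKL^2)$ operations.

**(d)** For each $J$, form the monomial coefficients of

$$\Phi_J(\xi,z,\zeta)=\sum_{k=0}^{K-1}\frac{T_k(\xi)+1}{2}\,\Psi[Y_{Jk}](z,\zeta).\tag{C2}$$

Appendix A gives the $K$ polynomials $\Psi[Y_{Jk}]$. Lemma A then converts the Chebyshev sum multiplying each of the $O(L^2)$ monomials in $z$ and $\zeta$. The cost over all $J$ is $O(ZKL^2\Lambda^2)$.

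**(e)** Evaluate $\Phi_J$ and its three partial derivatives at the neighbors of element $J$. By Theorem 2, this costs

$$\sum_JO\big((KL^2+M_J)\Lambda^2\big)=O\big((ZKL^2+M)\Lambda^2\big).$$

**(f)** Equations (2), (5) and (A2) give $\phi_{iJ}=f_c\operatorname{Re}\Phi_J$. Hence

$$\mathbf t_{ij}=\big(f_c'\operatorname{Re}\Phi_J+f_c\,\xi'\operatorname{Re}\partial_\xi\Phi_J\big)\mathbf u_{ij}+f_c\,\mathcal D\Phi_J,\tag{C3}$$

where primes denote derivatives in $r$ and everything is evaluated at neighbor $j$. This takes $O(1)$ operations per neighbor.

Adding these costs gives Eq. (7).

### 2. Channel Form

For each $J$, preprocess the points $\xi_{ij}$ with $d=1$ and $V=\Theta(K)$. Preprocess the points $(z_{ij},\zeta_{ij})$ of all neighbors together with $d=2$ and $V=\Theta(L^2)$. The total is $O(M(L^4+K^2)\Lambda)$.

**(a)** Each $g_p^{IJ}$ is $f_c$ times a polynomial in $\xi$ of degree below $K$. Lemma A and Theorem 2 give its values and derivatives at all neighbors. Summed over $p$ and $J$, the cost is $O(n(ZK+M)\Lambda^2)$.

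**(b)** By Eq. (A2), Lemma A and Theorem 2, the scalar

$$\sum_jg_p^{IJ}(r_{ij})\sum_{l,m}v_{lm}B_{lm}(\mathbf u_{ij})$$

can be computed from an auxiliary real array $v$ in $O((L^2+M)\Lambda^2)$ operations. Its derivative with respect to $v_{lm}$ is $S^i_{plm}$. Thus (F1) gives all moments in $O(n(L^2+M)\Lambda^2)$ operations.

**(c)** Compute $E_i$ and $y^i$ in $O(HD+nL^2)$ operations.

**(d)** For each $p$, evaluate $\Psi_p=\Psi[y^i_p]$ and its two partial derivatives at all neighbors, at total cost $O(n(L^2+M)\Lambda^2)$. Then

$$\mathbf t_{ij}=\sum_p\Big[(g_p^{IJ})'\operatorname{Re}\Psi_p\,\mathbf u_{ij}+g_p^{IJ}\,\mathcal D\Psi_p\Big]\tag{C4}$$

takes a further $O(nM)$ operations.

Adding these costs gives Eq. (8), which completes the proof of Theorem 1. ∎

### 3. Explicit Gradient of the Moment Form

The reverse pass has a closed form, which is the directional-derivative identity [5,6] written in basis moments. For the structure containing atom $i$, let $e=\partial\mathcal L/\partial E$. Equation (1) gives

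$$\mathbf v_{ij}:=\frac{\partial\mathcal L}{\partial\mathbf t_{ij}}=\frac{\partial\mathcal L}{\partial\mathbf F_i}-\frac{\partial\mathcal L}{\partial\mathbf F_j}-\Big(\frac{\partial\mathcal L}{\partial\mathbf W}\Big)^{\mathsf T}\mathbf r_{ij}.$$

Define

$$\dot A^i_{Jklm}=\sum_{j\text{ of element }J}\mathbf v_{ij}\cdot\nabla(f_kB_{lm})(\mathbf r_{ij}),\qquad\dot S^i_{plm}=\sum_{J,k}c_{pk}^{IJ}\dot A^i_{Jklm}.\tag{C5}$$

The map $\mathbf v\mapsto\dot A$ is the transpose of the real-linear map $Y\mapsto\mathbf t$ in steps (d)–(f) of Appendix C.1. By (F1), it has the same order of cost.

Since $\sum_j\mathbf v_{ij}\cdot\mathbf t_{ij}=\langle y^i,\dot S^i\rangle$, the loss gradient is the parameter gradient of

$$\sum_i\big[e\,\mathcal E_I(S^i)+\langle\nabla\mathcal E_I(S^i),\dot S^i\rangle\big],\tag{C6}$$

with $e$ and $\dot A$ held fixed. In particular,

$$\frac{\partial\mathcal L}{\partial c_{pk}^{IJ}}=\sum_{i\text{ of element }I}\ \sum_{l,m}\Big[\big(e\,y^i+\nabla^2\mathcal E_I\,\dot S^i\big)_{plm}A^i_{Jklm}+y^i_{plm}\dot A^i_{Jklm}\Big].\tag{C7}$$

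The Hessian enters only through one product with a vector, which costs $O(HD+nL^2)$.

### 4. Proof of the Corollary

In regime (10), Eq. (7) is $O(t^3\log^2t+t^4)=O(M^{4/3})$.

For large batches, we use a theorem of Lotti and Romani [23]. For every $\eta>0$ there is an integer $\kappa$ such that a $q\times q$ matrix can be multiplied by a $q\times q^\kappa$ matrix in $O(q^{\kappa+1+\eta})$ operations. Splitting into blocks, a product with $R$ columns therefore costs $O((R+q^\kappa)q^{1+\eta})$.

In the moment-form loss program, everything except the following two kinds of product costs $O(t^3\log^2t)$ per atom.

- Steps (a) and (c) multiply a coefficient matrix shared by an element pair with per-atom columns. Here $q=O(t)$ and $R=O(Nt^2)$.
- Step (b) multiplies a hidden-layer weight matrix, and its transpose, with per-atom columns. Here $q=O(t^2)$ and $R\le N$.

The number of shared matrices is fixed. If $N\ge M^\kappa$, then $q^\kappa=O(N)$ in both cases, and these products cost $O(t^{3+\eta}+t^{2+2\eta})$ per atom. The loss thus costs $O(M^{1+\eta})$ per atom, and (F1) gives the same bound for its gradient. ∎

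## REFERENCES

1. Fan, Z. *et al.* Neuroevolution machine learning potentials: Combining high accuracy and low cost in atomistic simulations and application to heat transport. *Phys. Rev. B* **104**, 104309 (2021).
2. Fan, Z. *et al.* GPUMD: A package for constructing accurate machine-learned potentials and performing highly efficient atomistic simulations. *J. Chem. Phys.* **157**, 114801 (2022).
3. Huang, H., Peng, J., Li, K., Zhou, J. & Sun, Z. Efficient GPU-accelerated training of a neuroevolution potential with analytical gradients. arXiv preprint (July 2025).
4. Wu, Y.-C. *et al.* TorchNEP: Ultra-efficient and accurate training of neuroevolution potentials. arXiv:2606.19557 (2026).
5. Bu, H. & Fan, Z. Wisevolve Potential Trainer: Sub-hour training of NEP and qNEP models on a single GPU. arXiv:2612.21088 (2026).
6. Smith, J. S., Lubbers, N., Thompson, A. P. & Barros, K. Simple and efficient algorithms for training machine learning potentials to force data. arXiv:2006.05475 (2020).
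7. Drautz, R. Atomic cluster expansion for accurate and transferable interatomic potentials. *Phys. Rev. B* **99**, 014104 (2019).
8. Musil, F. *et al.* Efficient implementation of atom-density representations. *J. Chem. Phys.* **154**, 114109 (2021).
9. Harari, G. *et al.* Beyond Adam: SOAP and Muon for faster, label-efficient training of machine learning interatomic potentials. arXiv:2607.02499 (2026).
10. Kunis, S. & Potts, D. Fast spherical Fourier algorithms. *J. Comput. Appl. Math.* **161**, 75–98 (2003).
11. Wülker, C. Fast SGL Fourier transforms for scattered data. arXiv:1809.10786 (2018).
12. Borodin, A. & Moenck, R. Fast modular transforms. *J. Comput. Syst. Sci.* **8**, 366–386 (1974).
13. Neiger, V., Rosenkilde, J. & Solomatov, G. Generic bivariate multi-point evaluation, interpolation and modular composition with precomputation. in *Proc. ISSAC 2020*, 388–395 (2020).
14. van der Hoeven, J. & Lecerf, G. Fast amortized multi-point evaluation. *J. Complexity* **67**, 101574 (2021).
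15. van der Hoeven, J. & Lecerf, G. Amortized multi-point evaluation of multivariate polynomials. *J. Complexity* **74**, 101693 (2023). See also Amortized bivariate multi-point evaluation, in *Proc. ISSAC 2021*.
16. Baur, W. & Strassen, V. The complexity of partial derivatives. *Theor. Comput. Sci.* **22**, 317–330 (1983).
17. Griewank, A. & Walther, A. *Evaluating Derivatives*, 2nd edn (SIAM, 2008).
18. von zur Gathen, J. & Gerhard, J. *Modern Computer Algebra*, 3rd edn, Chs. 8–9 (Cambridge University Press, 2013).
19. Eisenbud, D. *Commutative Algebra with a View Toward Algebraic Geometry*, Ch. 13 (Springer, 1995).
20. Nüsken, M. & Ziegler, M. Fast multipoint-evaluation of bivariate polynomials. arXiv:cs/0403022 (2004).
21. Driscoll, J. R. & Healy, D. M. Computing Fourier transforms and convolutions on the 2-sphere. *Adv. Appl. Math.* **15**, 202–250 (1994).
22. Aho, A. V., Steiglitz, K. & Ullman, J. D. Evaluating polynomials at fixed sets of points. *SIAM J. Comput.* **4**, 533–539 (1975).
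23. Lotti, G. & Romani, F. On the asymptotic complexity of rectangular matrix multiplication. *Theor. Comput. Sci.* **23**, 171–185 (1983).
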